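\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Report}{\textsc{Report}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\org}{\mathsf{org}}
\newcommand{\nxt}{\mathsf{next}}

\title{Output-Sensitive Fully-Dynamic Algorithms for\\ Single-Linkage Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The single-linkage dendrogram (SLD) of a weighted forest records how clusters merge when the edges are contracted from lightest to heaviest. De Man, Dhulipala and Gowda (SPAA 2025) showed how to maintain it explicitly under edge updates. Their insertions take $O(c\log(1+n/c))$ time, where $c$ is the number of structural changes. Their deletions and batch updates depend instead on the height of the dendrogram, and can take linear time when $c$ is constant. They asked whether these operations can also be made output-sensitive.

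We answer both questions. We first give a deterministic algorithm that processes every insertion and every deletion in $O(c\log(1+n/c))$ worst-case time, using linear space. Next, we process any batch of insertions or of deletions in $O(c\log n)$ worst-case work and polylogarithmic depth. Finally, we show that $\Omega(\log n)$ time is necessary in the cell-probe model even for constant $c$. The main tool is a data structure that reports the stored paths through a given edge of a dynamic forest.
\end{abstract}

\section{Introduction}

Single-linkage clustering repeatedly merges the two clusters joined by the lightest edge. Its output is the \emph{single-linkage dendrogram} (SLD), the binary tree of these merges. The SLD of a graph depends only on its minimum spanning forest~\cite{GR}, so the input is usually taken to be a weighted forest. An SLD of height $h$ on $n$ vertices can be built in $O(n\log h)$ work~\cite{DDGG}.

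When the forest changes, one update can alter $\Omega(n)$ parent pointers~\cite{TDS}. Many updates alter far fewer. The natural goal is therefore an \emph{output-sensitive} algorithm, whose cost is close to the number $c$ of structural changes.

De Man, Dhulipala and Gowda~\cite{DDG} reached this goal for insertions, with update time $O(c\log(1+n/c))$. An insertion merges two sorted root paths of the dendrogram, and one can search by weight for the places where they interleave. A deletion splits a root path according to the side of the deleted edge on which each node lies, and weights do not reveal the sides. Their deletion algorithm tests every node on the path and takes $O(h\log(1+n/h))$ time. To our knowledge this is still the best bound. On a path with increasing weights it is $\Theta(n)$, although every deletion has $c=O(1)$. They left the following two questions open.

\begin{question}\label{q:del}
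Is there an output-sensitive algorithm for edge deletions, and hence for the fully-dynamic problem?
\end{question}

\begin{question}\label{q:batch}
Can a batch of updates be processed in parallel with output-sensitive work?
\end{question}

\subsection{Our Contributions}
We obtain the following results.
\begin{itemize}
\item Deletions in $O(c\log(1+n/c))$ time, matching the known bound for insertions.
\item Batches of insertions and batches of deletions in $O(c\log n)$ work and polylogarithmic depth.
\item A cell-probe lower bound of $\Omega(\log n)$ for updates with constant $c$.
\end{itemize}
Our algorithms are deterministic, and their bounds hold in the worst case.

\myparagraph{Output-Sensitive Deletions}
We associate with each parent pointer a \emph{witness path} in the input forest. Apart from the at most three pointers at the deleted edge, a deletion breaks exactly the pointers whose witness paths contain that edge. This reduces Question~\ref{q:del} to reporting the stored paths through an edge. Our structure for this task groups the paths by age into $O(\log n)$ groups. Searching every group would cost $\Theta(\log^2 n)$ even if nothing is reported. We avoid this by locating the edge in all groups in $O(\log n)$ total time, and then using packed counters to identify the groups that contain an answer.

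\begin{restatable}[Fully-Dynamic Output-Sensitive Updates]{theorem}{thmseq}\label{thm:seq}
The SLD of an $n$-vertex forest can be maintained deterministically in $O(n)$ space so that each edge insertion or deletion takes $O(c\log(1+n/c))$ worst-case time, where $c$ is the number of structural changes it causes.
\end{restatable}

Since $c=O(h)$ and $x\log(1+n/x)$ is increasing, the deletion bound is never worse than that of~\cite{DDG}. On the increasing path it drops from $\Theta(n)$ to $O(\log n)$.

\myparagraph{Batch-Parallel Updates}
For a batch of $k$ updates with $kh\le n$, the work bound of~\cite{DDG} is $O(kh\log(1+n/(kh)))$. We remove the dependence on $h$, answering Question~\ref{q:batch}. For deletions, we order the reporting queries so that no path is found more than twice. For insertions, we compute a dendrogram on $O(k)$ nodes and merge the affected root paths along it.

\begin{restatable}[Batch-Parallel Output-Sensitive Updates]{theorem}{thmbatch}\label{thm:batch}
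The SLD of an $n$-vertex forest can be maintained deterministically so that each batch of insertions or batch of deletions takes $O(c\log n)$ worst-case work and $\log^{O(1)}n$ depth, where $c$ is the number of structural changes caused by the whole batch.
\end{restatable}

We do not optimize the depth. When $c$ is close to $kh$, the height-bounded algorithms of~\cite{DDG} can still be preferable.

\section{Preliminaries}

Throughout, $L(x)=x\log(1+n/x)$. This function is increasing, satisfies $L(O(x))=O(L(x))$, and is $\Omega(x)$ for $x=O(n)$.

\subsection{Single-Linkage Clustering}
Let $F$ be a forest with distinct edge weights $w$, which we access only by comparisons. The \emph{nodes} of its SLD $D$ are the vertices and edges of $F$. Vertices have weight $-\infty$. The \emph{cluster} of a vertex is the vertex itself. The cluster of an edge $y$ is its component in the subforest of edges of weight at most $w(y)$. A node $y$ is an ancestor of $x$ in $D$ exactly when $x$ lies in the cluster of $y$. The parent $p(x)$ is the lightest edge leaving the cluster of $x$. The \emph{spine} of $x$ is its path to the root, and weights increase along it.

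\subsection{The Dynamic SLD Problem}
\begin{problem}[\cite{DDG}]
Maintain the parent pointers of $D$ explicitly while edges are inserted into and deleted from the forest $F$.
\end{problem}
The forest starts without edges, after $O(n)$ preprocessing. For an update of $k$ edges, the number $c$ of \emph{structural changes} is $k$ plus the number of other nodes whose parent changes. Leaves, which are omitted in~\cite{DDG}, contribute at most $2k$. We write $F'$, $D'$ and $p'$ for the state after the update.

\subsection{Parallel Model and Primitives}\label{sec:model}
We use a RAM with $\Theta(\log n)$-bit words, and the binary fork-join model~\cite{BFGS} for parallel algorithms. The following tasks have deterministic PRAM algorithms with $O(m)$ work and polylogarithmic time on inputs of size $m$:
\begin{itemize}
\item prefix sums, filtering, and Euler tour computations on forests~\cite{JaJa};
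\item preprocessing for constant-time lowest common ancestor (LCA) queries~\cite{SV};
\item stable sorting of integers in a range of size $O(\log m)$~\cite{CV};
\item selection~\cite{Cole}, and hence weighted medians by repeated halving.
\end{itemize}
Comparison sorting takes $O(m\log m)$ work and polylogarithmic time. A PRAM algorithm with work $W$ and time $T$ can be written as $O(T)$ parallel loops with $O(W)$ constant-time iterations in total. It can therefore be run in installments: any $s$ consecutive iterations take $O(s)$ work and $O(T\log n)$ depth.

\subsection{Dynamic Trees}\label{sec:rc}
Let $\Phi$ be a forest and $T$ a set of \emph{terminal} vertices. The \emph{skeleton} $\Phi[T]$ is obtained by keeping $T$ and the paths between terminals, and then suppressing the non-terminals of degree two. We identify each skeleton edge with the path of $\Phi$ that it replaces. The following facts are immediate.
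\begin{itemize}
\item[(S1)] $\Phi[T]$ has at most $2|T|$ vertices. If $T'\subseteq V(\Phi[T])$, then $\Phi[T']=(\Phi[T])[T']$.
\item[(S2)] Adding a terminal keeps all skeleton vertices and adds at most two. It subdivides at most one edge, and adds at most one further edge, which shares no edge of $\Phi$ with the old ones.
\item[(S3)] Linking or cutting an edge between two terminals adds or removes just that skeleton edge.
\end{itemize}

We use the deterministic rake-compress (RC) trees of Anderson and Blelloch~\cite{AB}. On a bounded-degree forest of size $O(n)$ they use $O(n)$ space. They perform $s$ links, cuts or connectivity queries in $O(L(s))$ worst-case work and polylogarithmic depth. A connectivity query returns an identifier of the component and its heaviest node. The compressed path tree construction~\cite{ABT} extracts the skeleton of $s$ terminals from an RC tree in $O(s\log n)$ work and polylogarithmic depth.

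We keep one RC tree for $D$ and one for $F$. In the latter, each vertex is replaced as usual by a path with one extra vertex per incident edge. An edge update then causes $O(1)$ links and cuts, which for a batch are found by sorting and pointer jumping. We need two results of De Man et al.~\cite[Sections 4.1 and 4.2]{DDG} about the RC tree of $D$.
\begin{itemize}
\item[(R1)] Given the ends of a subpath of a spine, one can find its length, its median, or the predecessor and successor of a given weight on it, in $O(\log n)$ time.
\item[(R2)] Given a new edge and the lightest edge at each of its endpoints, one can list the changes caused by inserting it in $O(L(c))$ time.
\end{itemize}

\section{Output-Sensitive Sequential Updates}\label{sec:seq}

\subsection{Witness Paths}
The \emph{anchor} of an edge is one of its endpoints, fixed arbitrarily. If an edge $x$ has a parent, its \emph{witness path} is the path in $F$ between the anchors of $x$ and $p(x)$.

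\begin{lemma}\label{lem:witness}
Let $F'=F-K$ for a set $K$ of edges, and let $x\notin K$ be a node. Then $p'(x)$ is the lowest proper ancestor of $x$ in $D$ that lies in the component of $x$ in $F'$. If there is none, $x$ is a root of $D'$. The parent of $x$ changes if and only if $p(x)\in K$ or the witness path of $x$ meets $K$.
\end{lemma}
\begin{proof}
An edge $y$ is an ancestor of $x$ exactly when it is the heaviest edge on the minimal path containing $x$ and $y$. This path is unchanged if $x$ and $y$ are connected in $F'$, and otherwise no longer exists. This gives the first two claims. If $x$ and $p(x)$ are both surviving edges, they are connected in $F'$ exactly when their anchors are. If $x$ is a vertex, it is an endpoint of $p(x)$.
\end{proof}

We keep the witness paths in a \emph{path reporting structure}. It maintains an $n$-vertex forest and at most $n$ paths, each given by its endpoints. There are four operations: link an edge, cut an edge that lies on no stored path, add a path, and remove a path. A \emph{step} of size $s$ consists of $s$ operations of one type. The read-only query $\Report(e)$ returns the stored paths containing the edge $e$. Section~\ref{sec:report} proves the following.

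\begin{restatable}[Path Reporting]{theorem}{thmreport}\label{thm:report}
There is a deterministic $O(n)$-space path reporting structure in which a step of size $s$ takes $O(L(s))$ time and a query returning $r$ paths takes $O(L(r+1))$ time. In parallel they take $O(s\log n)$ and $O((r+1)\log n)$ work, respectively, and polylogarithmic depth. All bounds are worst-case.
\end{restatable}

\subsection{Sequential Update Algorithms}\label{sec:del}

\myparagraph{Deletions}
We state the algorithm for a set $K$ of edges, so that it can be reused for batches. The \emph{color} of a node outside $K$ is its component in $F'$. Nodes of $K$ have no color.
\begin{enumerate}
\item Find the set $B$ of non-root nodes $x$ such that $x\in K$, or $p(x)\in K$, or the witness path of $x$ meets $K$. Remove their witness paths.
\item Cut $K$ from $F$, and find the colors of $x$ and $p(x)$ for all $x\in B$.
\item Cut the parent pointers of $B$ in the RC tree of $D$, splitting $D$ into \emph{pieces}. For $x\in B$, find the heaviest node in the piece of $p(x)$. If it is in $B$, call it $\nxt(x)$. Otherwise it is a root of $D$, and $\nxt(x)$ is undefined.
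\item For each $x\in B\setminus K$, find the first $z$ among $x,\nxt(x),\nxt(\nxt(x)),\dots$ such that $p(z)$ has the color of $x$. Set $p'(x)=p(z)$. If there is no such $z$, make $x$ a root.
\item Link the new pointers in the RC tree of $D$ and add their witness paths.
\end{enumerate}
By Lemma~\ref{lem:witness}, nodes outside $B$ keep their parents and $|B|\le c$. Each node of $K$ is a piece by itself, and every other piece has a single color. The spine of $x$ enters successive pieces at $p(x),p(\nxt(x)),\dots$. Line~4 therefore finds the lowest proper ancestor with the color of $x$, as required.

Now let $K=\{e\}$. Line~1 needs one call to $\Report(e)$. Lines 1, 2, 3 and 5 consist of $O(1)$ steps and RC tree batches of size $O(c)$, so they take $O(L(c))$ time. For line~4, traverse the forest defined by $\nxt$ depth-first from its roots. Keep an array that holds, for each color, the deepest $z$ on the current traversal path whose parent $p(z)$ has that color. Restore its entries when backtracking. This takes $O(c)$ time.

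\myparagraph{Insertions}
The lightest edge at a vertex is its parent, so (R2) lists the changes in $O(L(c))$ time. We remove the witness paths of the changed pointers, link the new edge, add the new witness paths, and update both RC trees. This also takes $O(L(c))$ time. Given Theorem~\ref{thm:report}, we have proved:

\thmseq*

\section{Reporting Paths in a Dynamic Forest}\label{sec:report}

We regard an edge that is cut and linked again as a new edge. Every path is then a fixed set of edges, so whether it contains $e$ can be decided in an old copy of the forest. We use this to group paths by age, following the logarithmic method~\cite{BS,OvL}, and we store each group on a skeleton of comparable size. Compressing a forest to its recently used vertices is an idea from dynamic minimum spanning trees~\cite{Epp,HDT}. Here the skeletons are nested so that moving from one to the next takes constant time.

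\subsection{A Restricted Problem}\label{sec:restrict}
It suffices to treat the following setting, with $O(n)$ initialization time.
\begin{itemize}
\item The forest $\Phi$ starts with no vertices, and a fifth operation creates an isolated vertex.
\item Over its lifetime, a vertex meets at most three edges and is an endpoint of at most one path.
\item There are fewer than $M$ operations in total, where $M=2^J=\Theta(n)$.
\end{itemize}
To obtain the second property, represent each original vertex by a chain of copies. Before linking an edge or adding a path, append a fresh copy to the chain of each endpoint, and use these copies as the endpoints. Copies are never deleted. A step of size $s$ becomes $O(1)$ steps of size $O(s)$.

For the third property we use global rebuilding~\cite{OvL}. One instance answers queries while its successor is built by a cursor with $4n$ positions. The first $n$ positions initialize the successor. The others copy, in this order, the vertices, the $n$ slots holding edges, and the $n$ slots holding paths. An operation is also applied to the successor if the cursor has passed its slot. A step of size $s$ then advances the cursor by $s$. When the cursor reaches the end, the successor takes over and a new one is started. Each instance receives $O(n)$ operations, and each step still becomes $O(1)$ steps of size $O(s)$.

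\subsection{Nested Skeletons}

\myparagraph{Frames}
The \emph{clock} $t$ counts the operations performed so far, and is read only between steps. The \emph{start} of a step is the clock value just before it. We keep a log of all operations. An operation \emph{touches} the endpoints of its edge or path, or the vertex it creates.

A \emph{frame} is a pair $X=(j,\beta)$, where $0\le j\le J$ is its \emph{level} and $\beta$ is a multiple of $2^j$ in $[-2^j,M-2^{j+1}]$. Its \emph{age} is $t-\beta$. It is \emph{alive} while $0<t-\beta<2^{j+1}$, and an alive frame is \emph{ready} once its age is at least $2^j/2$. A frame is \emph{born} at the first clock reading at which it is alive. A large step may skip a frame altogether. We store only the alive frames, of which there are at most two per level.

The \emph{root} is $(J,-M)$. For $j<J$, the \emph{parent} of $X$ is $Y=(j+1,\beta')$, where $\beta'$ is whichever of $\beta-2^j$ and $\beta-2^{j+1}$ is divisible by $2^{j+1}$. If $X$ is alive, the age of $Y$ is strictly between $2^j$ and $2^{j+2}$. Hence \emph{the parent of an alive frame is ready}. Below, $Y$ always denotes the parent of $X=(j,\beta)$.

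The \emph{epoch} of $X$ consists of the steps with start in $(\beta',\beta]$. If $X$ is ever born, these are the steps between the births of $Y$ and $X$, and they contain fewer than $2^{j+2}$ operations. The \emph{current chain} $X_0,\dots,X_J$ consists of $X_0=(0,t-1)$ and its ancestors. All of its frames are ready, and the epochs of $X_0,\dots,X_{J-1}$ partition the steps performed so far.

\myparagraph{The Skeleton of a Frame}
Each alive frame has a terminal set $T_X$ and a skeleton $G_X=\Phi[T_X]$ of the current forest. At the root every vertex is a terminal. For any other frame, the \emph{snapshot} $H_X$ is $G_Y$ as it was at the birth of $X$. The set $T_X$ consists of the vertices touched since that birth, together with the set $S_X\subseteq V(H_X)$ given by the next lemma. Its construction is that of the critical vertices in~\cite{GMT}.

\begin{lemma}\label{lem:sample}
In a forest $H$ with $m$ vertices one can find, in $O(m)$ time, a set $S$ of at most $m/8$ vertices such that every component of $H-S$ has at most $15$ vertices.
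\end{lemma}
\begin{proof}
Root each tree, and let $\lambda(v)$ be the subtree size of $v$ divided by $16$ and rounded down. Put $v$ in $S$ if $\lambda(v)\ge1$ and no child of $v$ has the same value. The values of the children sum to at most $\lambda(v)$. By induction, the subtree of $v$ contains at most $\max(0,2\lambda(v)-1)$ vertices of $S$, so $|S|\le m/8$.

Let $v$ be the top of a component of $H-S$. If $\lambda(v)=0$, its whole subtree has at most $15$ vertices. Otherwise, following children of equal value leads to some $z\in S$ with $\lambda(z)=\lambda(v)$. The component lies in the subtree of $v$ and avoids that of $z$, which leaves at most $15$ vertices.
\end{proof}

By (S2) and (S3), vertices never leave $G_Y$. Thus $T_X\subseteq V(G_Y)$, and (S1) gives $G_X=G_Y[T_X]$.

\begin{lemma}\label{lem:local}
While $X$ is alive, $G_X$ has at most $16\cdot2^j$ vertices, and every component of $G_Y-V(G_X)$ has at most $30$ vertices.
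\end{lemma}
\begin{proof}
The size bound holds at the root. By induction, $|S_X|\le4\cdot 2^j$. Fewer than $2^{j+1}$ operations have occurred since the birth of $X$, so $|T_X|\le8\cdot2^j$, and (S1) applies.

Let $Z$ be a component of $G_Y-V(G_X)$. Every edge leaving $Z$ leads toward a vertex of $T_X$. If there were three such edges, $Z$ would contain a branching vertex of $G_X$. So at most two edges leave $Z$, and the degrees in $G_Y$ of its vertices sum to at most $2|Z|$. Consequently $Z$ has no more vertices of degree three than of degree one.

It remains to show that $Z$ has at most $15$ vertices of degree at most two. Each of these is in $T_Y\setminus T_X$. It has not been touched since the birth of $X$, so it is a vertex of $H_X-S_X$. The path in $\Phi$ between two of them contains no vertex of $T_X$. It therefore contains no edge linked since that birth, and it avoids $S_X$. All these vertices thus lie in one component of $H_X-S_X$, and Lemma~\ref{lem:sample} applies.
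\end{proof}

The lemma makes $G_X$ a \emph{local} function of $G_Y$ and $T_X$. If one side of an edge of $G_Y$ has no vertex of $T_X$, then it has no vertex of $G_X$, and so has at most $30$ vertices. Exploring up to $31$ vertices on each side thus decides whether the edge is part of an edge of $G_X$. A non-terminal belongs to $G_X$ exactly when it has three such edges. Finally, an edge of $G_X$ consists of at most $31$ edges of $G_Y$. We can therefore compute $G_X$ around any vertex of $G_Y$ in constant time.

\myparagraph{Representation}
A frame stores its skeleton in append-only arrays of vertex and edge records. Each edge record notes when it was created and retired, and which of the three edges of $\Phi$ it uses at each endpoint. Hence $H_X$ can be read from $Y$ at any later time. By (S2) and (S3), a frame creates $O(2^j)$ records in total.

For each edge $q$ of $G_Y$, the frame $X$ keeps two pointers:
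\begin{itemize}
\item $\down_X(q)$, the edge of $G_X$ that contains $q$;
\item $\org_X(q)$, the edge of $H_X$ that contains $q$.
\end{itemize}
A pointer is $\bot$ if no such edge exists. In that case $q$ shares no edge of $\Phi$ with the skeleton in question, by (S1)--(S3). An edge of $H_X$ is its own origin, which need not be written down.

The frame also maps each vertex record of $Y$ to its own record of that vertex, if it has one. Finally, it has a table that gives, for each operation since its birth, its records of the touched vertices. An entry is obtained in constant time from the corresponding entry of $Y$. In particular, the table of $Y$ translates the epoch of $X$ into vertices of $H_X$.

\myparagraph{Propagating a Step}
We process the frames from level $J$ down to level $0$. Suppose that $X$ is ready both before and after a step of size $s$. It receives from $Y$ the touched vertices and the changes to $G_Y$. Each new edge comes with its \emph{predecessor}: the edge that contained it before the step, or $\bot$. At the root all predecessors are $\bot$.

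A new edge of $G_Y$ inherits $\org_X$ from its predecessor. By locality, $G_X$ and $\down_X$ change only within constant distance of the touched vertices and the changes to $G_Y$, and we recompute them there. To find the predecessor of a new edge of $G_X$, take any edge $q$ of $G_Y$ inside it. Apply the old $\down_X$ to the predecessor of $q$, or to $q$ itself if $q$ is not new.

The frame passes on only the \emph{actual} changes to $G_X$. By (S2) and (S3) there are $O(s)$ of them, with a constant independent of the level. Each frame therefore spends $O(s)$ time.

\subsection{Counting and Searching in an Epoch}

Let $P_X^+$ be the set of paths added, and not removed, during the epoch of $X$. Let $P_X^-$ be the set of paths added before the epoch and removed during it. The \emph{label} of such a path is the level of the frame, among $X$ and its ancestors, in whose epoch it was added. Labels take constant time to compute. The ancestor $(i,\beta_i)$ satisfies $2^i\le\beta+2^j-\beta_i<2^{i+1}$. So a path of label $i$ added by a step with start $\tau$ has $2^i\le\beta+2^j-\tau<2^{i+2}$, and a table of logarithms leaves two candidates.

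Every vertex touched in the epoch is a terminal of $H_X$, so the paths of $P_X^+$ are paths of $H_X$. Let $H_X^-$ be obtained from $H_X$ by undoing the links and cuts of the epoch. By (S3), it is a skeleton of the forest at the beginning of the epoch, together with some isolated vertices. The paths of $P_X^-$ are thus paths of $H_X^-$.

\myparagraph{Packed Counters}
We store a vector of $J$ counters modulo $2^b$ in $b$ words, where the $\ell$th word holds bit $\ell$ of every counter. Two such vectors can be added or subtracted in $O(b)$ time, by running a ripple-carry adder with bitwise operations. We apply the next lemma to $(H_X,P_X^+)$ and to $(H_X^-,P_X^-)$.

\begin{lemma}\label{lem:count}
A forest with $m$ vertices and $O(m)$ paths labeled by $\{0,\dots,J-1\}$ can be preprocessed in $O(m)$ time to support the following queries. Given an edge, return the number of paths through it in $O(1)$ time. Given also $b\ge1$, return the vector of these numbers per label, modulo $2^b$, in $O(b^2)$ time.
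\end{lemma}
\begin{proof}
Root the forest. As in~\cite{Karger}, the number of paths through the edge above $v$ is the number of path endpoints in the subtree of $v$, minus twice the number of paths whose LCA is in that subtree. List the endpoints in preorder, and separately list the LCAs in preorder. A subtree corresponds to a range of each list, which we store. This answers the first query. For the second, replace each entry by the unit vector of its label. It suffices to compute prefix sums modulo $2^b$ in such a list.

Pad the list with zeros to length $2^d=O(m)$. For $i=0,\dots,d$, store the sum of every aligned block of length $2^i$ exactly, in $i+1$ words. Then, for $i=d,\dots,0$, store modulo $2^i$ the sum of every prefix whose length is a multiple of $2^i$. A block sum is obtained from two smaller blocks. A prefix sum is obtained from one stored for $i+1$, or from zero, by adding at most one block. The total time is $O(\sum_i(i+1)2^{d-i})=O(m)$.

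To answer a query with $b\le d$, round the prefix length down to a multiple of $2^b$ and add at most $b$ blocks. If $b>d$, add at most $b$ blocks to zero.
\end{proof}

\myparagraph{Search Trees}
The frame also has a complete binary tree whose leaves are the vertices of $H_X$ in preorder. If a vertex is an endpoint of a path of $P_X^+$ that is \emph{still stored}, its leaf holds the position of the other endpoint. Other leaves are empty. Each internal node holds the minimum and maximum value below it, much as in Tarjan's bridge algorithm~\cite{Tarjan}.

The subtree below an edge of $H_X$ is an interval $I$ of leaves. The stored paths of $P_X^+$ through that edge correspond to the leaves in $I$ with values outside $I$. We find them by decomposing $I$ into $O(j+1)$ subtrees and descending only into nodes whose minimum or maximum lies outside $I$.

In a complete binary tree with $m$ leaves, any $r\ge1$ leaves have $O(r\log(1+m/r))$ ancestors. This bounds the time to report $r\ge 1$ paths, and also the time to remove $r$ paths. When several trees are involved, Jensen's inequality gives
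\begin{equation}\label{eq:jensen}
\sum_i r_i\log(1+m_i/r_i)\;\le\; r\log\Big(1+\frac{\sum_i m_i}{r}\Big),\qquad\text{where } r=\sum_i r_i .
\end{equation}
The alive frames have total size $O(M)$, so the right side is $O(L(r))$.

\subsection{Building Frames in the Background}
A frame is built in two stages of $O(2^j)$ work each. The first runs during ages $[0,2^j/4]$ and the second during ages $[2^j/4,2^j/2]$. After each step, going from level $J$ down, we discard the dead frames, propagate the step, and advance each stage in proportion to the age. A newborn frame is simply advanced to its current age. The pointers $\org_X$ and the times at which vertices are touched are recorded from birth onward.

The first stage clears the other arrays of the frame and reads $H_X$ and the log of the epoch. From these it computes $S_X$, $P_X^{\pm}$, $H_X^-$, the preorder of $H_X$, and the counters. Its inputs do not change while it runs.

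The second stage first sweeps over the $O(2^j)$ vertex slots and table slots of $Y$. Around each vertex it computes the \emph{current} $G_X$ and $\down_X$ and stores whatever is missing. Steps arriving during this stage recompute their neighborhoods as they do in a ready frame. Thus whatever is stored is always correct, and the stored skeleton is complete when the sweep ends. No child of $X$ is alive before then.

The stage then \emph{registers} each path of $P_X^+$, by giving it pointers to its two leaves. Finally it fills in the search tree bottom-up, using the current status of the paths. Removing a path recomputes the already filled ancestors of its leaves, including the leaves themselves, in every alive frame where it is registered. So every filled node is always correct.

Suppose a path added by a step with start $\tau$ is registered in an alive frame of level $j$. Then $2^{j-2}\le t-\tau<2^{j+2}$. This allows only four levels, so the path is registered in at most eight alive frames. It keeps its registrations in a constant-size table, overwriting those of dead frames.

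\myparagraph{Cost of a Step}
Each frame does $O(\min(s,2^j))$ background work. Propagation concerns only frames that are alive both before and after the step, which forces $s<2^{j+1}$. Together these cost $\sum_jO(\min(s,2^j))=O(L(s))$. Removing $s$ paths affects $O(s)$ leaves in total, and costs $O(L(s))$ by~\eqref{eq:jensen}. The space is $\sum_jO(2^j)=O(n)$.

\subsection{Answering a Query}
To answer $\Report(e)$, we walk down the current chain. Set $q_J=e$, and for $j=J-1,\dots,0$ set
\[
o_j=\org_{X_j}(q_{j+1}),\qquad q_j=\down_{X_j}(q_{j+1}),
\]
where both maps send $\bot$ to $\bot$. This takes $O(\log n)$ time. Since the skeletons are nested, $q_j$ is the edge of $G_{X_j}$ containing $e$ whenever there is one.

\begin{lemma}\label{lem:locate}
A path $P\in P_{X_j}^+\cup P_{X_j}^-$ contains $e$ if and only if $o_j\neq\bot$ and $P$ contains $o_j$.
\end{lemma}
\begin{proof}
If $o_j\ne\bot$, then $o_j$ contains $e$, which gives one direction. Suppose that $P$ contains $e$. Since $e$ still exists, it existed at the birth of $X_j$. Consider the maximal subpath of $P$ around $e$ that existed then. Each of its ends is an endpoint of $P$ or of an edge cut in the epoch, and so is a terminal of $H_{X_j}$. Thus $e$ lies in an edge $o$ of $H_{X_j}$. By (S2) and (S3), $e$ still lies in an edge of $G_{X_{j+1}}$ contained in $o$. Hence $o_j=o$.

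If $P\in P_{X_j}^+$, it is a union of edges of $H_{X_j}$, and so contains $o$. If $P\in P_{X_j}^-$, then $e$ was not linked in the epoch. So $o$ is also an edge of $H_{X_j}^-$, and the same argument applies there.
\end{proof}

Let $r_i$ be the number of stored paths through $e$ that were added in the epoch of $X_i$. Let $v_j^+$ and $v_j^-$ count, per label, the paths through $o_j$ in $P_{X_j}^+$ and $P_{X_j}^-$. Such a vector is zero if $o_j$ is not an edge of the relevant forest. A path of $P_{X_i}^+$ is either still stored, or appears with label $i$ in $P_{X_j}^-$ for exactly one $j<i$. Every path of $P_{X_j}^-$ arises in this way. By Lemma~\ref{lem:locate},
\begin{equation}\label{eq:sum}
(r_0,\dots,r_{J-1})=\sum_{j<J}(v_j^+-v_j^-).
\end{equation}

We first compute $r=\sum_ir_i$ from the scalar counts in $O(\log n)$ time, and stop if $r=0$. Otherwise we evaluate~\eqref{eq:sum} modulo $2^b$ for $b=\lceil\log_2(r+1)\rceil$. Since $0\le r_i<2^b$, the bitwise OR of the $b$ resulting words marks exactly the levels with $r_i>0$. For these levels only, we search the tree of $X_i$ with the edge $o_i$.

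The searches cost $O(L(r))$ by~\eqref{eq:jensen}. The counters cost $O(\log n\cdot\log^2(r+1))$. This is $O(L(r))$ as well, because $L(r)=\Omega(r\log n)$ for $r\le\sqrt n$, and $L(r)=\Omega(\sqrt n)$ for larger $r$.

\subsection{Parallel Implementation}
We still process the $O(\log n)$ frames one after another, and parallelize the work within each.

Propagation consists of $O(s)$ constant-size computations in a bounded-degree forest. Each affected record is handled by the nearby changed vertex of smallest index, and new records are allocated by prefix sums. Removals update a search tree one level at a time, filtering out duplicates. A query forks as it descends the search trees. The reduction of Section~\ref{sec:restrict} groups endpoints by one sort, in $O(s\log n)$ work.

The two stages must keep linear work. They can then be run in installments, as in Section~\ref{sec:model}. The primitives listed there cover every task except sorting the paths by LCA in Lemma~\ref{lem:count}, which we do as follows.

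For each vertex, call one child with a largest subtree \emph{heavy} and the others \emph{light}. If the LCA $z$ of a path is not one of its endpoints, then some endpoint lies under a light child of $z$. Represent the path by this endpoint. Its key is the number of light vertices on the root path of $z$, which is $O(\log m)$. Each vertex is an endpoint of at most one path, so filtering lists the representatives in preorder. Sort this list stably by key. Light children with the same key have disjoint subtrees, so the paths assigned to each light child are now contiguous. A vertex $z$ has at most two such groups, and is itself an endpoint of at most one further path. Prefix sums over the group sizes complete the sort.

This proves Theorem~\ref{thm:report}:

\thmreport*

\section{Parallel Batch-Dynamic Update Algorithms}\label{sec:batch}
Let $K$ be a batch of $k$ edges, and recall that $k\le c$.

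\subsection{Batch Deletions}
We run the algorithm of Section~\ref{sec:del}. Lines 2, 3 and 5 already take $O(c\log n)$ work and polylogarithmic depth.

\myparagraph{Finding the Broken Pointers}
Querying all of $K$ at once could report one path $k$ times, so we query in rounds. Let $W$ be the forest obtained from $F$ by contracting the edges outside $K$ and dropping isolated vertices. We build it by cutting $K$ in the RC tree of $F$ first, and sorting the colors of the endpoints. In each round, choose a centroid in every tree of $W$ and call $\Report$ on all its incident edges in parallel. Then remove the reported paths from the structure, and delete the centroids from $W$.

There are $O(\log(k+1))$ rounds, each spending $O(k)$ work on $W$. Every edge of $K$ is queried once. A path that remains at the start of a round contains no previously queried edge. Its edges in $K$ therefore form a path in one tree of the current $W$, and at most two of them meet the centroid. So each path is reported at most twice, and line~1 takes $O(c\log n)$ work.

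\myparagraph{Finding the New Parents}
An Euler tour of the forest defined by $\nxt$ gives each $z\in B$ a pair of brackets. Give them the color of $p(z)$. Line~4 asks for the innermost pair with the color of $x$ that encloses the position just after the opening bracket of $x$. Sort the brackets and these positions by color and then by position, and compute nesting depths by prefix sums. The answer is the closest preceding opening bracket of the same depth, which a second sort finds. Depth zero means that there is no answer. This takes $O(c\log n)$ work and polylogarithmic depth.

\subsection{Batch Insertions}
Let $U$ be the set of endpoints of $K$, and let $\Lambda$ be the set of LCAs in $D$ of distinct vertices of $U$. The nodes of $U\cup\Lambda\cup K$ are the \emph{key nodes}. The other nodes on the spines of $U$ form $O(k)$ disjoint subpaths of spines, one above each node of $U\cup\Lambda$, which we call \emph{strands}. We find $\Lambda$ and the ends of the strands in $O(k\log n)$ work, using (R1) and the skeleton of $D$ on $U$ and the roots above $U$.

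\myparagraph{A Dendrogram on the Key Nodes}
For each $z\in\Lambda$, pick a vertex of $U$ under each child of $z$, and join the two by an edge of weight $w(z)$. This gives a forest $F_U$ on $U$. For every threshold, the edges of weight at most that threshold connect the same pairs of $U$ in $F_U$ as in $F$. The same then holds for $F_U+K$ and $F'$. Let $R$ be the SLD of $F_U+K$, whose nodes we identify with the key nodes. The deterministic static algorithm of~\cite{DDGG} computes $R$ in $O(k\log n)$ work and polylogarithmic depth.

For a strand node $y$, take a vertex $u\in U$ below it in $D$. Let $\sigma(y)$ be the highest node on the spine of $u$ in $R$ that is lighter than $y$.

\begin{lemma}\label{lem:shape}
Nodes that are neither key nodes nor strand nodes keep their parents. Let $z$ be a key node, and let $y_1,\dots,y_\ell$ be the strand nodes with $\sigma(y_i)=z$, in increasing order of weight. Then the spine of $z$ in $D'$ begins with $z,y_1,\dots,y_\ell$. It continues with the parent of $z$ in $R$, or ends there if $z$ is a root of $R$.
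\end{lemma}
\begin{proof}
The cluster of a node of the first kind contains no vertex of $U$. Neither the cluster nor the set of edges leaving it changes, so the parent does not change.

Put $\sigma(y)=y$ for key nodes. By the threshold property, the vertices of $U$ in the new cluster of a key or strand node $y$ are exactly the leaves below $\sigma(y)$ in $R$. Hence the ancestors of $z$ in $D'$ are the nodes $y$ for which $\sigma(y)$ is on the spine of $z$ in $R$. Those with $\sigma(y)=z$ are lighter than the parent of $z$ in $R$. That parent is the lightest of the rest.
\end{proof}

It remains to compute these sequences without visiting all their nodes. A \emph{fragment} is a subpath of a strand, represented by its two ends. By (R1), we can cut a fragment at a given weight, and compute the lengths and medians of the parts, in $O(\log n)$ time. Every cut below separates a node from its parent in $D$ only if Lemma~\ref{lem:shape} places another node between them in $D'$. Each cut thus severs a different changed pointer, and only $O(c)$ fragments are ever created.

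\myparagraph{Distributing the Strands}
Given a fragment, find $z=\sigma(y)$ for its median $y$, using jump pointers in $R$. Cut out the part whose weights lie between those of $z$ and of its parent in $R$ (or $+\infty$), and assign this part to $z$. Recurse in parallel on the at most two remaining parts. Each call assigns a nonempty fragment and at least halves the length. This takes $O(c\log n)$ work and $O(\log^2n)$ depth. We then group the fragments by key node with one sort.

\myparagraph{Merging a Group}
We extend the two-spine divide-and-conquer merge of~\cite[Section 4.3]{DDG} to many fragments.
\begin{enumerate}
\item Let $y$ be the weighted median of the fragment medians, each weighted by the length of its fragment. Let $A$ be the fragment containing $y$.
\item Cut at $w(y)$ every other fragment whose ends lie on opposite sides of $w(y)$. From the ends of the resulting fragments, find the closest nodes $y^-$ and $y^+$ below and above $y$ outside $A$.
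\item Cut $A$ at $w(y^-)$ and $w(y^+)$, where these exist. Recursively merge the fragments below the part containing $y$ and, in parallel, those above it. Output that part between the two results.
\end{enumerate}
Fragments holding at least half of the nodes have medians no heavier than $y$. So at least a quarter of the nodes are no heavier than $y$, and symmetrically at least a quarter are no lighter. The recursion therefore has $O(\log n)$ levels.

A call costs $O(\log n)$, plus $O(1)$ per fragment it receives, plus $O(\log n)$ per cut. Over all groups there are $O(c)$ cuts. There are $O(c)$ calls, since each outputs a fragment. The calls on one recursion level receive disjoint fragments, so they receive $O(c)$ in total. The work is thus $O(c\log n)$, and the depth is polylogarithmic.

By Lemma~\ref{lem:shape}, the merged orders give the new parents of the key nodes and of the top node of each fragment. No other pointer changes. We update the witness paths and the RC trees as for a single insertion, in $O(c\log n)$ work. Together with the deletion algorithm, this proves Theorem~\ref{thm:batch}:

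\thmbatch*

\section{Discussion of Optimality}
Explicit maintenance takes $\Omega(c)$ time per update. For constant $c$, De Man et al.~\cite{DDG} observed an $\Omega(\log n)$ bound in the comparison model and asked about the cell-probe model. A short reduction shows that the bound holds there too.

\begin{theorem}\label{thm:lb}
With cells of $O(\log n)$ bits, any data structure supporting edge insertions, edge deletions and parent lookups in the SLD needs $\Omega(\log n)$ amortized probes per operation. This holds even if the weights are integers of size $O(n)$ and every update has $c=3$.
\end{theorem}
\begin{proof}
P\v{a}tra\c{s}cu and Demaine~\cite{PD} prove an amortized $\Omega(\log n)$ bound for dynamic connectivity on the following instances. The vertices form a $\sqrt n\times\sqrt n$ grid, the edges form matchings between consecutive columns, and each query pairs a vertex $u$ of the first column with another vertex $v$.

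Give the edge leaving row $a$ of column $i$ to the right the weight $i\sqrt n+a$. Every component is then a path with increasing weights. Add one extra vertex $z$. To answer a query, delete the edge to the right of $v$, if there is one. The root above $v$ is now the edge to its left, or $v$ itself. Insert $\{z,u\}$ with weight $3n$. This edge becomes the parent of that root exactly when $u$ and $v$ are connected. Then undo both updates. In every update, the only other nodes whose parent changes are the two children of the updated edge, so $c=3$.
\end{proof}

Theorem~\ref{thm:seq} is thus optimal for $c=O(1)$ and for $c=\Omega(n)$. We do not prove that it is optimal in between. In Theorem~\ref{thm:batch}, a comparison-based algorithm cannot replace $\log n$ by $\log(1+n/c)$, since inserting a star with $n-1$ edges sorts their weights.

\section{Dynamic SLD Applications}

\myparagraph{Dendrogram Queries and Cartesian Trees}
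We keep the same two RC trees as~\cite{DDG}, so the threshold, cluster size and cluster report queries described there remain available. The Cartesian tree of an edge-weighted tree~\cite{DLW} is its SLD with the weight order reversed. Theorems~\ref{thm:seq} and~\ref{thm:batch} therefore maintain it under arbitrary links and cuts.

\myparagraph{General Graphs}
Our algorithms can be run on the output of any dynamic minimum spanning forest algorithm, such as~\cite{HDT,TDS,MPY}. When one forest edge replaces another, we perform a deletion and then an insertion, and pay for the structural changes of each.

\section{Related Work}

\myparagraph{Dynamic Dendrograms}
The closest work is~\cite{DDG}, which introduced the problem. We use its insertion algorithm and its spine queries. Bicsi and Bud\u{a}u~\cite{BB} represent the dendrogram implicitly under insertions, in $O(\log n)$ amortized time. Mergeable trees~\cite{GKSTW} support merging two root paths, but not splitting a path according to an underlying forest. Cultrera di Montesano et al.~\cite{CEHO} give output-sensitive cutting and concatenation for a related object, the augmented persistence diagram of a list.

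\myparagraph{Finding Edges Across a Cut}
If stored paths are viewed as non-tree edges, $\Report$ lists the edges crossing a fundamental cut. With Lemma~\ref{lem:witness}, one could therefore find the broken pointers by repeatedly deleting replacement edges in a dynamic spanning forest. The cost per change would be that of dynamic connectivity. Known bounds include $O(\log n(\log\log n)^2)$ expected amortized time~\cite{HHKPT} and randomized polylogarithmic worst-case time~\cite{MPY}. The deterministic cut recovery trees of Nanongkai and Saranurak~\cite{NS} have update time that grows with a preset bound on the output size. Theorem~\ref{thm:report} does better by using the fact that stored paths are never rerouted.

\section{Conclusion}
We have shown that deletions in a single-linkage dendrogram admit the same worst-case output-sensitive bound as insertions, and that batches of either kind admit output-sensitive parallel algorithms. One remaining question is whether $O(c+\log n)$ time per update is possible. Another concerns batches that mix insertions and deletions. We process such a batch as two batches, and we do not know how to charge it only for its net effect on the dendrogram.

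\begin{thebibliography}{99}\small
\bibitem{AB} D.~Anderson and G.~E. Blelloch. Deterministic and low-span work-efficient parallel batch-dynamic trees. \emph{SPAA}, 2024. arXiv:2306.08786.
\bibitem{ABT} D.~Anderson, G.~E. Blelloch, and K.~Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding-window model. \emph{SPAA}, 2020.
\bibitem{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1980.
\bibitem{BB} L.~Bicsi and A.~Bud\u{a}u. Incremental minimum spanning trees on a napkin. arXiv:2611.05713, 2026.
\bibitem{BFGS} G.~E. Blelloch, J.~T. Fineman, Y.~Gu, and Y.~Sun. Optimal parallel algorithms in the binary-forking model. \emph{SPAA}, 2020.
\bibitem{Cole} R.~Cole. An optimally efficient selection algorithm. \emph{Inform. Process. Lett.}, 1988.
\bibitem{CV} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 1986.
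\bibitem{CEHO} S.~Cultrera di Montesano, H.~Edelsbrunner, M.~Henzinger, and L.~Ost. Dynamically maintaining the persistent homology of time series. \emph{SODA}, 2024.
\bibitem{DDG} Q.~De Man, L.~Dhulipala, and K.~N. Gowda. Fully-dynamic parallel algorithms for single-linkage clustering. \emph{SPAA}, 2025. arXiv:2506.18384.
\bibitem{DLW} E.~D. Demaine, G.~M. Landau, and O.~Weimann. On Cartesian trees and range minimum queries. \emph{Algorithmica}, 2014.
\bibitem{DDGG} L.~Dhulipala, X.~Dong, K.~N. Gowda, and Y.~Gu. Optimal parallel algorithms for dendrogram computation and single-linkage clustering. \emph{SPAA}, 2024.
\bibitem{Epp} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{J. Algorithms}, 1994.
\bibitem{GMT} H.~Gazit, G.~L. Miller, and S.-H. Teng. Optimal tree contraction in the EREW model. In \emph{Concurrent Computations}, 1988.
\bibitem{GKSTW} L.~Georgiadis, H.~Kaplan, N.~Shafrir, R.~E. Tarjan, and R.~F. Werneck. Data structures for mergeable trees. \emph{ACM Trans. Algorithms}, 2011.
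\bibitem{GR} J.~C. Gower and G.~J.~S. Ross. Minimum spanning trees and single linkage cluster analysis. \emph{Applied Statistics}, 1969.
\bibitem{HDT} J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 2001.
\bibitem{HHKPT} S.-E. Huang, D.~Huang, T.~Kopelowitz, S.~Pettie, and M.~Thorup. Fully dynamic connectivity in $O(\log n(\log\log n)^2)$ amortized expected time. \emph{TheoretiCS}, 2023.
\bibitem{JaJa} J.~J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.
\bibitem{Karger} D.~R. Karger. Minimum cuts in near-linear time. \emph{J. ACM}, 2000.
\bibitem{MPY} S.~Meierhans, M.~Probst Gutenberg, and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.
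\bibitem{NS} D.~Nanongkai and T.~Saranurak. Dynamic spanning forest with worst-case update time: Adaptive, Las Vegas, and $O(n^{1/2-\epsilon})$-time. \emph{STOC}, 2017.
\bibitem{OvL} M.~H. Overmars and J.~van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. \emph{Inform. Process. Lett.}, 1981.
\bibitem{PD} M.~P\v{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM J. Comput.}, 2006.
\bibitem{SV} B.~Schieber and U.~Vishkin. On finding lowest common ancestors: Simplification and parallelization. \emph{SIAM J. Comput.}, 1988.
\bibitem{Tarjan} R.~E. Tarjan. A note on finding the bridges of a graph. \emph{Inform. Process. Lett.}, 1974.
\bibitem{TDS} T.~Tseng, L.~Dhulipala, and J.~Shun. Parallel batch-dynamic minimum spanning forest and the efficiency of dynamic agglomerative graph clustering. \emph{SPAA}, 2022.
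\end{thebibliography}

\end{document}
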